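\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\avg}[1]{\left\langle#1\right\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\arsinh}{arsinh}

\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Harmonic mappings and affine modulus]{Harmonic mappings and affine modulus: \\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Iwaniec, Kovalev and Onninen found a necessary condition and a sufficient condition for one doubly connected domain to be a homeomorphic harmonic image of another. We give short proofs of both. A single family of radial mappings replaces all four cases of the known existence proof, and an averaging argument gives the necessary condition with a better bound.
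\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Conformal mappings between doubly connected domains are governed by one number. Let $\Omega\subset\C$ be doubly connected, so that $\widehat\C\setminus\Omega$ has two components. Then $\Omega$ is conformally equivalent to an annulus
\[
A(r,R)=\{z\colon r<\abs{z}<R\},\qquad 0\le r<R\le\infty,
\]
and its modulus is $\Mod\Omega=\log(R/r)$. The modulus is finite exactly when neither component is a point, and then $\Omega$ is called nondegenerate. Two nondegenerate domains are conformally equivalent if and only if their moduli agree.

No such criterion is known for harmonic homeomorphisms, although circular targets are understood. As Nitsche conjectured, $\Omega$ admits a harmonic homeomorphism onto $A(1,R)$, $1<R<\infty$, precisely when $R\ge\cosh\Mod\Omega$; see~\cite{IKO1}. To treat general targets, Iwaniec, Kovalev and Onninen~\cite{IKO} introduced the following invariant.

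\begin{definition}
The \emph{affine modulus} $\Mod_@\Omega$ is the supremum of $\Mod\phi(\Omega)$ over all mappings $\phi(z)=az+b\bar z+c$ with $\abs{a}\ne\abs{b}$.
\end{definition}

We prove the two main theorems of~\cite{IKO}, the first in a stronger form. Throughout, $\Omega$ and $\Omega^*$ are doubly connected domains in $\C$, and homeomorphisms are onto.

\begin{theorem}\label{necessary}
Suppose that $\tau=\Mod\Omega$ is finite and that there is a harmonic homeomorphism $h\colon\Omega\to\Omega^*$. Then
\begin{equation}\label{main}
\frac{\Mod_@\Omega^*}{\Mod\Omega}\ge\Phi(\tau):=\max_{b>0}\frac{b-\pi^2/\tau}{e^b-1}.
\end{equation}
The function $\Phi$ is increasing, takes values in $(0,1)$, and tends to $1$ as $\tau\to\infty$. Moreover, with $t=\coth\frac{\pi^2}{2\tau}$,
\begin{equation}\label{old}
\Phi(\tau)\ge\lambda(t):=\sup_{0<\alpha<1}\alpha\,\frac{t^{1-\alpha}-1}{t^{1-\alpha}+1}
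\ge\frac{\log t-\log(1+\log t)}{2+\log t}.
\end{equation}
\end{theorem}

The bound obtained in~\cite{IKO} is $\lambda(t)$.

\begin{theorem}\label{sufficient}
Suppose that $\Mod\Omega<\Mod_@\Omega^*$. A harmonic homeomorphism $h\colon\Omega\to\Omega^*$ exists if and only if $\C\setminus\Omega^*$ is unbounded.
\end{theorem}

The main simplification concerns Theorem~\ref{sufficient}. The existence proof in~\cite{IKO} has three cases. Degenerate targets are reached by radial mappings. Teichm\"uller rings are reached by conformal mappings onto polygonal domains, controlled by quasiconformal extension and quasisymmetry. Targets whose complement does not lie on a line are reached by affine mappings. Kovalev and Li~\cite[\S4]{KL} noticed that a fourth case, the double Teichm\"uller ring, had been left out, and completed the proof with another polygonal construction. We show that the radial mappings which~\cite[\S4.2]{IKO} uses for punctured targets work for \emph{every} target with unbounded complement. It is enough to center them at any point of the bounded complementary component. The other three cases then disappear.

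Two other approaches to existence should be mentioned. For bounded domains one can minimize the Dirichlet energy~\cite{IKKO}, which proves more but is much harder. The short argument proposed in~\cite{Ka} yields only conformal mappings followed by affine ones. It therefore cannot cover targets, such as Teichm\"uller rings, whose modulus is unchanged by affine mappings.

Nonexistence is derived in~\cite{IKO} from a conformal exhaustion and Weitsman's inequality~\cite{We} for the Fourier coefficients of circle homeomorphisms. Here it comes from Cauchy's estimate, which forces the holomorphic function $1/h_z$ to vanish on a boundary circle.

For Theorem~\ref{necessary} we keep the plan of~\cite{IKO}, which is to make $h$ quasiconformal on a smaller annulus by an affine change of the target. In~\cite{IKO} the dilatation is normalized at a point, estimated on the middle circle by Green's function, and then on the other circles by Hadamard's theorem. We normalize a mean value instead. This mean is the same on all circles, so one application of Harnack's inequality handles them all.

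Section~\ref{prelim} lists the classical facts that we use. Theorems~\ref{necessary} and~\ref{sufficient} are proved in Sections~\ref{necessarysection} and~\ref{sufficientsection}, without appeal to any result of~\cite{IKO} or~\cite{KL}. We write $\DD_r=\{z\colon\abs z<r\}$ and $\DD=\DD_1$.

\section{Distortion and modulus}\label{prelim}

The \emph{distortion} $K_g(z)$ of a sense-preserving diffeomorphism $g$ is the ratio of the larger singular value of $Dg(z)$ to the smaller one. A doubly connected subdomain of $\Omega$ is \emph{essential} if it separates the two components of $\widehat\C\setminus\Omega$. We need three textbook facts.

\smallskip
\emph{Gr\"otzsch's inequality}~\cite[Ch.~I]{Ah}. Let $g\colon\Omega_1\to\Omega_2$ be a sense-preserving diffeomorphism of doubly connected domains. If $K_g\le K$ on an essential subdomain $G\subset\Omega_1$, then
\begin{equation}\label{grotzsch}
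\Mod G\le K\Mod g(G)\le K\Mod\Omega_2.
\end{equation}

\emph{Lewy's theorem}~\cite{Le}. The Jacobian $J=\abs{h_z}^2-\abs{h_{\bar z}}^2$ of a harmonic homeomorphism $h$ never vanishes.

\smallskip
\emph{Harnack's inequality.} A positive harmonic function $P$ in the upper half-plane satisfies $\abs{\nabla\log P(\zeta)}\le1/\im\zeta$. After the substitution $\zeta=e^{\pi z/\tau}$, this says that a positive harmonic function in the strip $S=\{x+iy\colon0<y<\tau\}$ satisfies
\begin{equation}\label{harnack}
\abs{\nabla\log P}\le\frac{\pi}{\tau\sin(\pi y/\tau)}\le\frac{\pi}{2\min(y,\tau-y)}.
\end{equation}

Conformal changes of the domain and affine changes of the target preserve harmonicity, as well as $\Mod\Omega$ and $\Mod_@\Omega^*$. We make such changes freely. In particular, a given harmonic homeomorphism may be assumed to have $J>0$.

\section{Proof of Theorem~\ref{necessary}}\label{necessarysection}

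Take $\Omega=A(e^{-\tau},1)$ and write $h(e^{iz})=u(z)+iv(z)$. The functions $u,v$ are harmonic and $2\pi$-periodic in the strip $S$, and $J=u_xv_y-u_yv_x>0$. The quotient $p=u_z/v_z$ is holomorphic, and
\begin{equation}\label{imp}
\im p=\frac{J}{\abs{\nabla v}^2}>0.
\end{equation}
Let $\avg{f}=\frac1{2\pi}\int_{-\pi}^{\pi}f(z+\xi)\,d\xi$ denote the mean over the horizontal period centered at $z$. By Cauchy's theorem, $\avg p=c+id$ does not depend on $z$, and $d>0$. Replacing $u$ by $(u-cv)/d$, we arrange that $\avg p=i$.

For real $\theta$ put $V=v\cos\theta+u\sin\theta$. By~\eqref{imp} applied to $e^{i\theta}h$, the function $P=J/\abs{\nabla V}^2$ is positive and harmonic. The mean of $V_z/v_z=\cos\theta+p\sin\theta$ is $e^{i\theta}$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
1\le\avg{\frac{\abs{\nabla V}}{\abs{\nabla v}}}^2
\le\avg{\frac{J}{\abs{\nabla v}^2}}\avg{\frac{\abs{\nabla V}^2}{J}}
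=\avg{\frac1P}.
\end{equation}

Fix $b>\pi^2/\tau$, and let $S_b$ consist of the points of $S$ at distance greater than $\pi^2/(2b)$ from $\partial S$. There $\abs{\nabla\log P}\le b/\pi$ by~\eqref{harnack}. Multiplying~\eqref{cs} by $P(z)$, we obtain
\[
P(z)\le\frac1{2\pi}\int_{-\pi}^{\pi}\frac{P(z)}{P(z+\xi)}\,d\xi
\le\frac1{2\pi}\int_{-\pi}^{\pi}e^{b\abs{\xi}/\pi}\,d\xi=\frac{e^b-1}{b},
\qquad z\in S_b.
\]
The minimum of $\abs{\nabla V(z)}$ over $\theta$ is the smaller singular value of the differential of $u+iv$, and $J$ is the product of the two singular values. Hence $\max_\theta P(z)=K_h(e^{iz})$. Thus $K_h\le(e^b-1)/b$ on the annulus covered by $S_b$, which has modulus $\tau-\pi^2/b$. By~\eqref{grotzsch},
\[
\Mod_@\Omega^*\ge\frac{b\tau-\pi^2}{e^b-1}.
\]
This is trivially true for $0<b\le\pi^2/\tau$ as well, and~\eqref{main} follows.

The quotient in~\eqref{main} is negative for small $b$, is positive for large $b$, and tends to $0$ as $b\to\infty$. So the maximum is attained and positive. The quotient is also less than $1$ and increases with $\tau$. Its limit as $\tau\to\infty$ is $b/(e^b-1)$, which is close to $1$ for small $b$. This gives the stated properties of $\Phi$.

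It remains to compare $\Phi$ with the earlier bound. Put $a=\pi^2/\tau$, so that $e^a-1=2/(t-1)$. Fix $\alpha$, and let $q\in(0,1)$ be the expression under the supremum in~\eqref{old}. Since $t^{1-\alpha}-1\le(1-\alpha)(t-1)$,
\[
\frac\alpha q-1=\frac{2}{t^{1-\alpha}-1}\ge\frac{e^a-1}{1-\alpha},
\]
and therefore
\[
qe^a\le\alpha(1+q-\alpha)\le e^{\alpha-1}e^{q-\alpha}=e^{q-1}.
\]
For $b=\log(1/q)$ this reads $b-a\ge1-q=q(e^b-1)$, so $\Phi(\tau)\ge q$. The last inequality in~\eqref{old} follows, as in~\cite{IKO}, by choosing $\alpha$ with $t^{1-\alpha}=1+\log t$. \qed

\section{Proof of Theorem~\ref{sufficient}}\label{sufficientsection}

The hypothesis implies that $\tau=\Mod\Omega$ is finite. Let $E$ and $F$ be the components of $\widehat\C\setminus\Omega^*$, with $\infty\in F$. The set $\C\setminus\Omega^*$ is bounded exactly when $F=\{\infty\}$.

\subsection{Exceptional pairs}

We use an estimate of Heinz type~\cite{He}. The idea of its proof is classical. The univalence of the analytic part of a harmonic mapping onto a convex domain is in Clunie and Sheil-Small~\cite{CS}, and a similar expanding map appears in Nitsche's proof of Bernstein's theorem~\cite{Ni}.

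\begin{lemma}\label{heinz}
Let $h$ be a sense-preserving harmonic homeomorphism defined on a subdomain of $\DD$. If its image contains the closed disk $B$ with center $h(z_0)$ and radius $\rho$, then $\abs{h_z(z_0)}\ge\rho/2$.
\end{lemma}

\begin{proof}
On a simply connected neighborhood of $h^{-1}(B)$, let $f$ be the holomorphic function with $f'=h_z$ and $f(z_0)=0$. Take distinct points $z_1,z_2\in h^{-1}(B)$, and define a path by $h(z(s))=(1-s)h(z_1)+sh(z_2)$, $0\le s\le1$. Since $\abs{h_{\bar z}}<\abs{h_z}$, differentiation gives
\[
h(z_2)-h(z_1)=(1+\mu(s))\,\frac{d}{ds}f(z(s)),\qquad\abs{\mu(s)}<1.
\]
Consequently,
\[
\re\frac{f(z_2)-f(z_1)}{h(z_2)-h(z_1)}=\int_0^1\re\frac{1}{1+\mu(s)}\,ds>\frac12.
\]
So $f$ is injective on $h^{-1}(B)$, and $\abs f>\rho/2$ on the boundary of this set. As $f$ is open and $f(z_0)=0$, its image contains $\DD_{\rho/2}$. Cauchy's estimate for $f^{-1}\colon\DD_{\rho/2}\to\DD$ yields $1/\abs{f'(z_0)}\le2/\rho$.
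\end{proof}

Suppose now that $F=\{\infty\}$ and that $h\colon A(r,1)\to\Omega^*=\C\setminus E$ is a sense-preserving harmonic homeomorphism, where $r=e^{-\tau}$. A homeomorphism takes ends to ends. After composing with $z\mapsto r/z$ if necessary, we thus have $h(z)\to\infty$ as $\abs z\to1$. By Lemma~\ref{heinz},
\[
\abs{h_z(z)}\ge\tfrac12\dist(h(z),E)\to\infty\qquad\text{as }\abs z\to1.
\]
Hence the holomorphic function $1/h_z$ tends to $0$ uniformly at the unit circle. All its Laurent coefficients must then vanish, which is impossible. \qed

\subsection{Non-exceptional pairs}\label{existence}

Suppose that $F$ contains a point $w_0\ne\infty$. After an affine change of the target, we may assume that $\Mod\Omega^*>\tau$ and $0\in E$. For $t>0$ the harmonic mapping
\[
h_t(z)=\frac t2\left(z-\frac1{\bar z}\right)
\]
is a diffeomorphism of $\{\abs z>1\}$ onto $\C\setminus\{0\}$, with inverse
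\[
g_t(re^{i\theta})=\exp\left(\arsinh\frac rt+i\theta\right).
\]
Since $0\notin\Omega^*$, it maps the doubly connected domain $\Omega_t=g_t(\Omega^*)$ homeomorphically onto $\Omega^*$. The complementary components of $\Omega_t$ are $\overline\DD\cup g_t(E\setminus\{0\})$ and $g_t(F)$, where $g_t(\infty)=\infty$. Neither is a point, so $m(t)=\Mod\Omega_t$ is finite.

It suffices to find $t$ with $m(t)=\tau$, for then we compose $h_t$ with a conformal mapping of $\Omega$ onto $\Omega_t$. The intermediate value theorem provides such $t$ once we check the following three statements.

\smallskip
(a) \emph{The function $m$ is continuous.} In the conformal coordinates $(\log r,\theta)$ on both sides, the differential of $g_t$ is diagonal, with entries $r/\sqrt{r^2+t^2}$ and $1$. For $s<t$ the mapping $g_t\circ g_s^{-1}\colon\Omega_s\to\Omega_t$ and its inverse therefore have distortion
\[
\sqrt{\frac{r^2+t^2}{r^2+s^2}}\le\frac ts.
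\]
By~\eqref{grotzsch}, $s/t\le m(t)/m(s)\le t/s$.

\smallskip
(b) \emph{We have $m(t)>\tau$ for small $t$.} Choose an essential subdomain $G\Subset\Omega^*$ with $\Mod G>\tau$, by slightly shrinking the annulus that uniformizes $\Omega^*$. As $t\to0$, the distortion $K_{g_t}=\sqrt{1+t^2/r^2}$ tends to $1$ uniformly on $G$. By~\eqref{grotzsch}, $\liminf_{t\to0}m(t)\ge\Mod G>\tau$.

\smallskip
(c) \emph{We have $m(t)\to0$ as $t\to\infty$.} The distance $\varepsilon$ from $g_t(w_0)$ to $\DD$ tends to $0$, so the usual length--area argument applies. Namely, let $\psi=\log\abs f$, where $f$ maps $\Omega_t$ conformally onto $A(1,e^m)$ and $m=m(t)$. For $\varepsilon<\rho<1$, the circle $C_\rho$ with center $g_t(w_0)$ and radius $\rho$ meets both $\DD$ and $g_t(F)$. It thus contains an arc in $\Omega_t$ along which $\psi$ passes from $0$ to $m$, and
\[
m^2\le\left(\int_{C_\rho\cap\Omega_t}\abs{\nabla\psi}\,\abs{dz}\right)^2
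\le2\pi\rho\int_{C_\rho\cap\Omega_t}\abs{\nabla\psi}^2\,\abs{dz}.
\]
Integrate with respect to $d\rho/\rho$ and use $\iint_{\Omega_t}\abs{\nabla\psi}^2=2\pi m$. The result is $m(t)\le4\pi^2/\log(1/\varepsilon)\to0$.

\smallskip
The proof of Theorem~\ref{sufficient} is complete. \qed

\section{Concluding remarks}

\begin{remark}
The construction in \S\ref{existence} shows that the mapping in Theorem~\ref{sufficient} can always be taken of the form
\[
h=\phi\circ\left(f-1/\bar f\right),
\]
where $\phi$ is affine and $f$ is a conformal embedding of $\Omega$ into $\{\abs z>1\}$.
\end{remark}

\begin{remark}
For $\tau>\pi^2/2$, take $b=\pi\sqrt{2/\tau}$ in~\eqref{main} and use $b/(e^b-1)\ge1-b/2$. This gives
\[
\Phi(\tau)\ge1-\pi\sqrt{2/\tau}.
\]
By comparison, the explicit bound of~\cite{IKO}, which is the last term in~\eqref{old}, differs from $1$ by a quantity of order $\log\log\tau/\log\tau$ as $\tau\to\infty$. We do not claim that $\Phi$ is optimal, and we do not address the conjecture in~\cite{IKO} that it can be replaced by $\tau^{-1}\log\cosh\tau$.
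\end{remark}

\end{document}
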